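\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\p}{\partial}
\newcommand{\pb}{\overline{\partial}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}

\title{Cartan three-forms and the stability of the pluriclosed flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

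\begin{document}

\begin{abstract}
We give a short proof of Barbaro's theorem that, on a compact Bismut flat manifold with finite fundamental group, the pluriclosed flow takes every pluriclosed metric to a Bismut flat one. We read a bi-invariant metric off the de Rham class of the torsion, and check directly that it lies in the initial Aeppli class. No model for the cohomology is needed. The argument also extends to infinite fundamental groups.
\end{abstract}

\maketitle

\section{Introduction}

A Hermitian manifold $(M,J,g)$ is K\"ahler if the form $\omega=g(J\cdot,\cdot)$ is closed. Many compact complex manifolds have no such metric, and on them a useful substitute for the Levi-Civita connection is the {\em Bismut connection} \cite{Bis}. This is the unique connection that preserves $g$ and $J$ and has totally skew-symmetric torsion. Its torsion three-form is $-d^c\omega$, where $d^c=\im(\pb-\p)$. The metric is {\em pluriclosed} if this form is closed, that is, if $\p\pb\omega=0$. It is {\em Bismut flat} if the connection has zero curvature.

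Streets and Tian \cite{ST} proposed to deform pluriclosed metrics by the {\em pluriclosed flow}
\[
\tfrac{\p}{\p t}\,\omega=-\big(Ric^B(\omega)\big)^{1,1},\qquad \omega(0)=\omega_0,
\]
where the closed two-form $Ric^B$ is the Ricci form of the Bismut connection. They proved short-time existence and uniqueness on compact manifolds. Bismut flat metrics are fixed points, and the purpose of this note is to simplify the proof of the following result of Barbaro \cite[Theorem 4.3]{Bar}.

\begin{theo*}[Theorem \ref{th:main}]
On a compact Bismut flat manifold with finite fundamental group, the pluriclosed flow starting at an arbitrary pluriclosed metric exists on $[0,\infty)$ and converges to a Bismut flat metric.
\end{theo*}

As in the earlier proofs, the analytic input is a theorem of Garcia-Fernandez, Jordan and Streets \cite{GJS}, recalled as Theorem \ref{th:GJS}. It gives the conclusion provided that
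\begin{equation}\tag{Tor}\label{eq:tor}
[\p\omega_0]=[\p\omega_{BF}]\in H^{2,1}_{\pb}(M,J)\quad\text{for some Bismut flat metric }\omega_{BF}.
\end{equation}
The problem solved in \cite{Bar}, and again here, is to show that every $\omega_0$ satisfies \eqref{eq:tor}.

This was first checked for standard Hopf surfaces and the Calabi--Eckmann threefold \cite{GJS}, and then for simple groups of rank two \cite{Bar2}. In the setting of the theorem the universal cover is a compact semisimple group $G$, fibred in tori over a flag manifold $G/T$. Barbaro computes the $(1,1)$-Aeppli cohomology of $G$ from Tanr\'e's model of this fibration \cite{Tan}. He uses Stelzig's comparison theorem and K\"unneth formula \cite{Ste}, Borel's presentation of the ring $H^*(G/T)$, and a decomposition into squares and zig-zags. Lauret \cite{Lau} recently extended the result to compact Lie groups with centre. He also starts from Tanr\'e's model, and describes the kernel of $\p\pb$ on it in terms of roots.

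We work with the given metric instead. The closed form $d^c\omega_0$ is cohomologous to the Cartan form $b([\cdot,\cdot],\cdot)$ of a unique bi-invariant symmetric tensor $b$, and we show that $b$ is the required Bismut flat metric. Within the Aeppli class, we average $\omega_0$ over $T$ and remove its mixed vertical--horizontal terms. One contraction then shows that the result agrees with $b$ along the fibres. The difference therefore comes from $G/T$, where the $\p\pb$-lemma applies. Besides that lemma, the only cohomological input is the classical description of $H^j(G,\R)$ for $j\le3$. No splitting into irreducible factors is needed, and the positivity of $b$ is immediate.

The closest argument we know is that of Fino and Grantcharov \cite[Section 3]{FG} for {\em left-invariant} pluriclosed metrics. They average over $T$, deduce from the quadratic relations in $H^*(G/T)$ that the fibre metric is the restriction of a bi-invariant one, and subtract the latter. That outline is theirs. Lemmas \ref{lem:average} and \ref{lem:normal} make it work for arbitrary metrics while keeping the Aeppli class, and Lemma \ref{lem:cartan}, an elementary instance of transgression, replaces the ring $H^*(G/T)$. Splitting a torus-invariant metric by means of a connection is a standard device; see for example \cite{GGP}.

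Section \ref{sec:structure} collects the classical background. Section \ref{sec:cohomology} establishes \eqref{eq:tor} on $G$, and Section \ref{sec:stability} completes the proof. Section \ref{sec:more} is not needed for the theorem. There we identify the limit of the flow and remove the hypothesis on the fundamental group.

\section{The structure of Bismut flat manifolds}\label{sec:structure}

All manifolds are connected. We identify a Lie algebra with the left-invariant vector fields, and tensors on it with left-invariant tensor fields.

\begin{theo}[Theorem 1 of \cite{WYZ}]\label{th:WYZ}
The universal cover of a compact Bismut flat manifold $M$ is a Lie group $G\times\R^k$, with $G$ compact and simply connected, carrying a bi-invariant metric and a compatible left-invariant complex structure. A finite cover of $M$ is its quotient by a lattice $\Lambda\subset\R^k$ acting as $\ell\cdot(x,y)=(\rho(\ell)x,y+\ell)$, for a homomorphism $\rho:\Lambda\to\Isom(G)$.
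\end{theo}

If $\pi_1(M)$ is finite, then $k=0$. So let $G$ be a compact simply connected Lie group, with Lie algebra $\fg$ and a left-invariant complex structure $J$.

\subsection{The torus fibration}
By \cite{Pit}, $J$ is given by Samelson's construction \cite{Sam}. That is, there are a maximal torus $T$, with $J$-invariant Lie algebra $\ft$, and a system of positive roots $R^+$ such that
\begin{equation}\label{eq:samelson}
\fg^{1,0}=\ft^{1,0}\oplus\fn,\qquad \fn=\bigoplus_{\alpha\in R^+}\fg_\alpha .
\end{equation}
Right translations by $T$ are holomorphic, and {\em $T$-invariant} will refer to this action. The projection $\pi:G\to G/T$ is holomorphic, and $G/T$ is a simply connected compact K\"ahler manifold \cite{Bor}. A $T$-invariant form killed by the contractions $\iota_X$, $X\in\ft$, is the pull-back of a form on $G/T$.

Let $\theta:\fg\to\ft$ be the projection along the root spaces, seen as a $T$-invariant $\ft$-valued one-form. Fix a basis $Z_1,\dots,Z_m$ of $\ft^{1,0}$ and write $\theta=\sum_j(\theta^jZ_j+\bar\theta^j\bar Z_j)$. The $\theta^j$ are $(1,0)$-forms. They vanish on $[\fg^{1,0},\fg^{1,0}]\subset\fn$, so
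\begin{equation}\label{eq:theta}
\p\theta^j=0,\qquad\text{and hence}\qquad d^c\theta=J\,d\theta,
\end{equation}
where $J$ acts on the values of $d\theta$.

For $Z\in\ft^{1,0}$ the Lie derivative $\cL_Z$ preserves bidegrees. Cartan's formula therefore splits as
\begin{equation}\label{eq:magic}
\cL_Z=\p\iota_Z+\iota_Z\p,\qquad 0=\pb\iota_Z+\iota_Z\pb,
\end{equation}
and the conjugate identities hold for $\bar Z$. In particular,
\begin{equation}\label{eq:anti}
\text{on $T$-invariant forms, $\iota_X$ anticommutes with $\p$ and $\pb$ for all $X\in\ft^\C$.}
\end{equation}

\subsection{Bi-invariant metrics and Cartan forms}\label{sub:cartan}
Let $\mathcal B$ be the space of real $\Ad(G)$-invariant symmetric bilinear forms on $\fg$. The {\em Cartan form} of $b\in\mathcal B$ is the closed bi-invariant three-form $\Omega_b=b([\cdot,\cdot],\cdot)$. Since $G$ is compact and semisimple, it is classical \cite[Chapter V, Section 12]{Bre} that
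\begin{equation}\label{eq:H3}
H^1(G,\R)=H^2(G,\R)=0,\qquad \mathcal B\xrightarrow{\ \sim\ }H^3(G,\R),\quad b\mapsto[\Omega_b].
\end{equation}

Invariance under $\ad\ft$ gives $b(\ft,\fn)=b(\fn,\fn)=0$. Hence $b(X,\cdot)=b(X,\theta)$ for $X\in\ft$, and by \eqref{eq:samelson} the form $b$ is $J$-invariant as soon as $b|_\ft$ is. In that case $\omega_b:=b(J\cdot,\cdot)$ is a real $T$-invariant $(1,1)$-form. The formula for the differential of a left-invariant form gives
\[
d\omega_b=\Omega_b(J\cdot,\cdot,\cdot)+\Omega_b(\cdot,J\cdot,\cdot)+\Omega_b(\cdot,\cdot,J\cdot).
\]
Comparing types, $\Omega_b^{3,0}=0$ and $\p\omega_b=\im\,\Omega_b^{2,1}$. Thus $d^c\omega_b=\Omega_b$, and so $\p\pb\omega_b=0$.

If moreover $b$ is positive definite, then $\omega_b$ is Bismut flat \cite{AI}. Indeed, the flat connection that makes left-invariant fields parallel preserves $b$ and $J$, and its torsion is the three-form $-\Omega_b$.

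\section{Aeppli classes on semisimple Lie groups}\label{sec:cohomology}

Call any form {\em pluriclosed} if it is killed by $\p\pb$. For $(1,1)$-forms, write $\sigma\sim\sigma'$ if $\sigma-\sigma'=\pb u+\p v$ with $u$ of type $(1,0)$ and $v$ of type $(0,1)$. The Aeppli group $H^{1,1}_A$ consists of the pluriclosed $(1,1)$-forms modulo $\sim$. Since
\[
\p(\pb u+\p v)=-\pb\p u,\qquad d^c(\pb u+\p v)=\im\,d(\p v-\pb u),
\]
the Aeppli class of $\sigma$ determines both $[\p\sigma]\in H^{2,1}_{\pb}$ and $[d^c\sigma]\in H^3$.

On a compact K\"ahler manifold, the $\p\pb$-lemma says that a closed form of pure type which is $\p$- or $\pb$-exact is $\p\pb$-exact. So if $\eta$ is a pluriclosed form of pure type on $G/T$, we can write $\p\eta=\p\pb u$ and $\pb\eta=\pb\p v$, and then $\eta-\pb u-\p v$ is closed. We need two cases.
\begin{itemize}
\item[(K1)] A pluriclosed $(0,1)$-form on $G/T$ is $\pb$-exact. Here $v=0$, and closed one-forms on $G/T$ are exact.
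\item[(K2)] A pluriclosed $(1,1)$-form on $G/T$ is equivalent under $\sim$ to a closed one.
\end{itemize}

\begin{lem}\label{lem:average}
A pluriclosed $(1,1)$-form $\sigma$ on $G$ and its average $\hat\sigma$ over $T$ satisfy $\sigma\sim\hat\sigma$.
\end{lem}

\begin{proof}
Expand $\sigma=\hat\sigma+\sum_{\chi\ne1}\sigma_\chi$ in a Fourier series over the characters of $T$, where $\sigma_\chi=\int_T\bar{\chi(t)}\,R_t^*\sigma\,dt$. The terms are pluriclosed and decay rapidly in every $C^r$ norm. The operator $\Box=\sum_j\cL_{Z_j}\cL_{\bar Z_j}$ multiplies $\sigma_\chi$ by $-c_\chi$, where $c_\chi=\sum_j|d\chi(Z_j)|^2$ is a positive definite quadratic form on the character lattice. Hence $\psi=-\sum_{\chi\neq1}\sigma_\chi/c_\chi$ is smooth and pluriclosed, and $\sigma-\hat\sigma=\Box\psi$. For $Z\in\ft^{1,0}$, \eqref{eq:magic} and $\pb\p\psi=0$ give
\[
\cL_Z\cL_{\bar Z}\psi=\p(\iota_Z\cL_{\bar Z}\psi)+\iota_Z\cL_{\bar Z}\p\psi=\p(\iota_Z\cL_{\bar Z}\psi)-\pb(\iota_Z\iota_{\bar Z}\p\psi).
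\]
Therefore $\Box\psi\sim0$.
\end{proof}

Next we remove the mixed terms.

\begin{lem}\label{lem:normal}
Let $\sigma$ be a real $T$-invariant pluriclosed $(1,1)$-form on $G$. Then $h(X,Y):=\sigma(X,JY)$ is constant for $X,Y\in\ft$, so that $h$ is a $J$-invariant symmetric form on $\ft$. Moreover, there is a real $T$-invariant $\sigma'\sim\sigma$ such that
\[
\iota_X\sigma'=h(JX,\theta)\quad\text{and}\quad \iota_Xd^c\sigma'=-h(X,d\theta)\qquad\text{for all }X\in\ft.
\]
\end{lem}

\begin{proof}
By \eqref{eq:anti}, contractions of $\sigma$ with elements of $\ft^\C$ are pluriclosed. In particular the functions $\sigma(X,JY)$ are pluriharmonic, and hence constant. Consider the $T$-invariant $(0,1)$-forms
\[
\xi_j=\iota_{Z_j}\sigma-\sum_l\sigma(Z_j,\bar Z_l)\,\bar\theta^l=\iota_{Z_j}\sigma-h(JZ_j,\theta).
\]
They vanish on $\ft$, and they are pluriclosed by \eqref{eq:theta}. So (K1) gives $\xi_j=\pb f_j$ with $f_j$ a $T$-invariant function. Put
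\[
u=\sum_jf_j\theta^j,\qquad \sigma'=\sigma+\pb u+\p\bar u .
\]
By \eqref{eq:anti}, $\iota_{Z_j}\sigma'=\iota_{Z_j}\sigma-\pb f_j=h(JZ_j,\theta)$. Together with its conjugate, this is the first identity. The second follows from \eqref{eq:anti} and \eqref{eq:theta}:
\[
\iota_Xd^c\sigma'=-d^c\iota_X\sigma'=-h(JX,J\,d\theta)=-h(X,d\theta).\qedhere
\]
\end{proof}

The second identity ties $h$ to the topology of $G$.

\begin{lem}\label{lem:cartan}
Let $H$ be a real closed $T$-invariant three-form on $G$, with $[H]=[\Omega_b]$. If a symmetric form $h$ on $\ft$ satisfies $\iota_XH=-h(X,d\theta)$ for all $X\in\ft$, then $h=b|_\ft$.
\end{lem}

\begin{proof}
Write $H=\Omega_b+d\beta$. After averaging, we may assume that $\beta$ is $T$-invariant. Contract with $X\in\ft$. Since $\iota_X\Omega_b=b(X,[\cdot,\cdot])=-b(X,d\theta)$ and $\iota_Xd\beta=-d\iota_X\beta$, the one-form
\[
(h-b)(X,\theta)-\iota_X\beta
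\]
is closed. It thus equals $df$ for a real function $f$. Evaluating on $X$ shows that $Xf$ is the constant $(h-b)(X,X)$, and $Xf$ vanishes at a maximum of $f$. The claim follows by polarization.
\end{proof}

\begin{theo}\label{th:class}
Let $\sigma$ be a real pluriclosed $(1,1)$-form on $(G,J)$, and define $b\in\mathcal B$ by $[d^c\sigma]=[\Omega_b]$. Then $b$ is $J$-invariant and $\sigma\sim\omega_b$. If $\sigma$ is a metric, then $\omega_b$ is a Bismut flat metric.
\end{theo}

\begin{proof}
Apply Lemma \ref{lem:normal} to $\hat\sigma$, obtaining $h$ and $\sigma'$. By Lemma \ref{lem:average} we have $\sigma'\sim\sigma$, so $[d^c\sigma']=[\Omega_b]$. Lemma \ref{lem:cartan} now gives $h=b|_\ft$. By Section \ref{sub:cartan}, $b$ is $J$-invariant, $\omega_b$ is pluriclosed, and
\[
\iota_X\omega_b=b(JX,\theta)=\iota_X\sigma'\qquad\text{for all }X\in\ft .
\]
Hence $\sigma'-\omega_b=\pi^*\eta$ for a pluriclosed $(1,1)$-form $\eta$ on $G/T$. By (K2), $\pi^*\eta$ is equivalent to a closed $(1,1)$-form. As $H^2(G,\R)=0$, that form can be written as $d\nu=\pb\nu^{1,0}+\p\nu^{0,1}$. Thus $\sigma\sim\omega_b$.

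If $\sigma$ is positive, so is $\hat\sigma$, and therefore so is $b|_\ft=h$. Every element of $\fg$ is conjugate to an element of $\ft$, so $b$ is positive definite.
\end{proof}

\begin{rmk}
Since $d^c\omega_b=\Omega_b$, it follows that $b\mapsto[\omega_b]$ identifies the $J$-invariant elements of $\mathcal B$ with the real classes in $H^{1,1}_A(G,J)$. This recovers the computation of that group in \cite[Section 3]{Bar}.
\end{rmk}

\section{Global stability}\label{sec:stability}

\begin{theo}[Theorem 1.2 of \cite{GJS}]\label{th:GJS}
Suppose that $\omega_{BF}$ is a Bismut flat metric and $\omega_0$ a pluriclosed metric on a compact complex manifold, and that $[\p\omega_0]=[\p\omega_{BF}]$ in $H^{2,1}_{\pb}$. Then the pluriclosed flow starting at $\omega_0$ exists on $[0,\infty)$ and converges smoothly to a Bismut flat metric.
\end{theo}

\begin{theo}\label{th:main}
On a compact Bismut flat manifold $M$ with finite fundamental group, the pluriclosed flow starting at an arbitrary pluriclosed metric $\omega_0$ exists on $[0,\infty)$ and converges to a Bismut flat metric.
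\end{theo}

\begin{proof}
By Theorem \ref{th:WYZ}, the universal cover of $M$ is a compact group $(G,J)$ as above. By Theorem \ref{th:class}, the lift $\tilde\omega_0$ is Aeppli equivalent to a Bismut flat metric $\omega_b$. Hence $[\p\tilde\omega_0]=[\p\omega_b]$, and Theorem \ref{th:GJS} applies on $G$. By uniqueness of the flow, the solution and its limit are invariant under the deck group, so they descend to $M$.
\end{proof}

\section{The limit metric and infinite fundamental groups}\label{sec:more}

Let $G\times\R^k$ be as in Theorem \ref{th:WYZ}. It has the Lie algebra of a compact group, so \eqref{eq:samelson}--\eqref{eq:anti} hold with $T$ and $\ft$ replaced by $A=T\times\R^k$ and $\fa=\ft\oplus\R^k$.

\begin{lem}\label{lem:isom}
If $f$ lies in the identity component $\Isom_0(G)$ and $f\times\mathrm{id}$ is holomorphic, then $f(x)=pxq$ with $p\in G$ and $q\in T$.
\end{lem}

\begin{proof}
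It is classical that $\Isom_0(G)$ consists of the maps $x\mapsto pxq$ with $p,q\in G$. Holomorphicity forces $\Ad(q)$ to preserve $\fa^{1,0}\oplus\fn$. It then preserves the derived algebra, which is $\fn$ because no root vanishes on $\fa^{1,0}$. The normalizer of $\fn$ in $G$ is $T$.
\end{proof}

According to \cite[Theorem 4.2]{Bar}, the limit of the flow on $G$ is bi-invariant up to diffeomorphism. Here is a more precise statement.

\begin{prop}
Let $\omega_0$ be a pluriclosed metric on $(G,J)$, with $[d^c\omega_0]=[\Omega_b]$. Then the limit $\omega_\infty$ of the flow satisfies $\varphi^*\omega_\infty=\omega_b$ for some $\varphi\in\Aut_0(G,J)$.
\end{prop}

\begin{proof}
Let $L$ be the group of left translations, and let $C\supset L$ be a maximal compact subgroup of the connected Lie group $\Aut_0(G,J)$. By the Cartan--Iwasawa--Malcev theorem, $C$ is connected and contains a conjugate of every compact subgroup. Averaging $\omega_0$ over $C$ and running the flow gives a $C$-invariant Bismut flat metric. By Theorem \ref{th:WYZ} and Lemma \ref{lem:isom}, applied to this metric, $[C,C]$ acts freely. It contains the transitive group $L=[L,L]$, so $[C,C]=L$.

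Let $L'$ be the group of left translations of the group structure that Theorem \ref{th:WYZ} associates with $\omega_\infty$. Choose $\varphi$ with $\varphi^{-1}L'\varphi\subset C$. This subgroup is perfect and transitive, so it equals $L$. Right translations are exactly the diffeomorphisms that commute with left translations, so they correspond under $\varphi$ as well. Hence $\varphi^*\omega_\infty=\omega_{b'}$ for some $b'\in\mathcal B$. Finally, $Ric^B$ is exact on $G$, so $[d^c\omega(t)]$ is constant. Thus $[\Omega_{b'}]=[\Omega_b]$, and $b'=b$.
\end{proof}

The next statement was left open in \cite{Bar}. For compact Lie groups it is due to Lauret \cite{Lau}, whose almost-bi-invariant metrics appear in the proof. We have not found the general case in the literature.

\begin{theo}
Theorem \ref{th:main} holds for every compact Bismut flat manifold $(M,J,\omega_{BF})$.
\end{theo}

\begin{proof}
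As before, it suffices to verify \eqref{eq:tor} on a finite normal cover. By Theorem \ref{th:WYZ} we may assume that $M=(G\times\R^k)/\Lambda$ with $\rho(\Lambda)\subset\Isom_0(G)$. By Lemma \ref{lem:isom}, right translations by $A$ descend to holomorphic isometries of $(M,\omega_{BF})$.

The group $A$ acts unitarily on the space of $\pb$-harmonic $(2,1)$-forms. For such a form $\tau$ and $Z\in\fa^{1,0}$, the form $\cL_{\bar Z}\tau=\pb\iota_{\bar Z}\tau$ is harmonic and $\pb$-exact, hence zero. The adjoint $-\cL_Z$ of $\cL_{\bar Z}$ then vanishes on this space too, so the action is trivial. Averaging $\omega_0$ over the closure of $A$ in $\Isom(M)$ therefore preserves $[\p\omega_0]$, and we may assume that $\omega_0$ is $A$-invariant. Its lift then descends to the compact group $K=G\times(\R^k/\Lambda)$.

The proof of Lemma \ref{lem:normal} applies unchanged to $K\to G/T$. It gives $\sigma'\sim\omega_0$ on $K$ and a positive form $h$ on $\fa$. Lemma \ref{lem:cartan}, applied to the restriction of $d^c\sigma'$ to $G\times\{0\}$, gives a positive $b\in\mathcal B$ with $b|_\ft=h|_\ft$. Let $\fm=[\ft,\fg]$, and let $g_1$ be the left-invariant metric $h\oplus b|_\fm$ on $\fa\oplus\fm$. It is Hermitian and $A$-invariant, and $g_1|_\fg=b$.

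We check that $g_1$ is Bismut flat. Let $P$ be the $g_1$-orthogonal projection onto $\fg$, and let $\phi U\in\ft$ be the image under $P$ of the $\R^k$-component of $U$. The left-invariant connection $\nabla_UV=-[\phi U,V]$ preserves $g_1$ and $J$. It is flat because $\phi$ kills brackets and has abelian image. Its torsion is $-[PU,PV]$, which corresponds under $g_1$ to the three-form $-P^*\Omega_b$. So $\nabla$ is the Bismut connection. The fundamental form $\omega_1$ is then pluriclosed, by Theorem \ref{th:WYZ} and the computation in Section \ref{sub:cartan}.

As in Theorem \ref{th:class}, $\sigma'-\omega_1$ is the pull-back of a pluriclosed form on $G/T$. By (K2), $\p\omega_0-\p\omega_1=\pb\mu$ for some $\mu$ on $K$. The biholomorphisms $\rho(\ell)\times\mathrm{id}$ of $K$ preserve $\omega_0$ and $\omega_1$, and they form a group with compact closure. After averaging, they preserve $\mu$ too. The lifts of $\omega_1$ and $\mu$ to $G\times\R^k$ then descend to $M$, which proves \eqref{eq:tor}.
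\end{proof}

\end{document}
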